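# Tree Minors and the Uniqueness of Bisimilarity in the Linear Time – Branching Time Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear time – branching time spectrum is usually given as a list of process equivalences. Graded monads put the entries of this list into a common format, but do not tell us which other entries are possible. We study *all* equivalences between trace equivalence and bisimilarity that are compatible with parallel composition and relational renaming. We prove that bisimilarity is the only one that is decidable on context-free processes. The same holds for basic parallel processes and for one-counter processes. Under the strong exponential time hypothesis, bisimilarity is also the only one with a strongly subquadratic algorithm on finite systems. Between trace and simulation equivalence, we classify the graded ones completely: they correspond bijectively to the minor-closed classes of rooted trees that contain all chains. Each has a characteristic modal logic and a finite set of generating equations, and each is PSPACE-complete except simulation equivalence. Between trace and readiness equivalence, in contrast, there are continuum many.

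## 1 Introduction

Van Glabbeek's spectrum [10] arranges about a dozen notions of process equivalence between trace equivalence and bisimilarity. Their study has produced a regular pattern. Each has a characteristic fragment of Hennessy-Milner logic. On finite systems, the trace-like ones are PSPACE-hard, while simulation equivalence is tractable [15, 19]. On the basic classes of infinite-state systems, bisimilarity is decidable and the others are not [3, 4, 11, 17]. These results concern particular equivalences. They leave open whether the pattern is forced, or whether some equivalence that has not yet been defined escapes it.

Dorsch, Milius and Schröder [5] treat the spectrum uniformly by means of *graded semantics* [22]. They present its main entries by graded algebraic theories, and give a criterion for a modal logic to characterize a given semantics. Each theory is still designed for an equivalence that is known in advance.

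Here we quantify over the equivalence. We ask only that it support compositional reasoning, that is, be a *congruence* for parallel composition and relational renaming. Our results are the following.

- We determine all graded congruences between simulation and trace equivalence. They are in bijection with minor-closed classes of trees, from which logics and generating equations can be read off (Theorem 4.3). No countable classification is possible for the whole spectrum (Proposition 4.8).
- We show that every graded congruence coarser than ready simulation equivalence either refines simulation equivalence or is PSPACE-hard. On the classified interval, this gives a dichotomy (Theorems 5.1 and 5.2).
- For the whole spectrum, we prove that decidability on any of the standard classes BPA, BPP, one-counter processes or pushdown processes *characterizes* bisimilarity among congruences (Theorem 6.4).

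The proofs share one idea. If a congruence identifies a single pair of processes that some formula separates, then a context that evaluates the formula turns this accidental identification into a canonical one.

**Related Work.** Groote and Hüttel [11] prove undecidability on BPA for the named equivalences other than bisimilarity. Hirshfeld [16] and Hüttel, Kobayashi and Suto [17] do so for BPP. These results also cover some equivalences that are not congruences, and [11] covers normed processes; ours do not. Lower bounds for every relation between bisimilarity and trace equivalence [18, 27] include bisimilarity itself, and so cannot single it out.

The closest classification results are by Roscoe [26], who identifies the coarsest models of CSP, and Valmari [30], who finds all abstract linear-time congruences for a familiar set of operators. Both work with silent moves, at the linear-time end. The parametric spectra of [1, 9] are defined by syntactic restrictions or general schemes, without a proof that they exhaust the congruences. Later work on graded semantics has added games [6] and metrics [7].

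We borrow several tools. Contexts as transducers, and the decomposition of formulae along them, are due to Larsen and Xinxin [21]. Our operation $t^-$ is a version of the predecessor of a tree in the homomorphism order [24]. Seppelt [29] relates closure properties of graph equivalences to minor-closed classes, for equivalences that are given by homomorphism counts. The two gadgets of Section 6 are familiar from nested simulation [11, 12], and Lemma A.2 is a variant of Hirshfeld's encoding of counter machines [16].

## 2 Preliminaries: Processes and Contexts

Fix a countably infinite set $\mathcal A$ of actions. A *process* is a state of a finitely branching labelled transition system in which only finitely many actions occur. Such a system is a coalgebra $\gamma\colon X\to GX$ for $G=\mathcal P_\omega(\mathcal A\times(-))$.

We write $0$, $a.p$ and $p+q$ for deadlock, prefixing and choice. A process is *finite* if it is bisimilar to a term built from these. The process $\pi_np$ is the unfolding of $p$, cut after $n$ steps. The *ready set* of a process is the set of its initial actions.

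We write $\sim$ for bisimilarity, $p\lesssim q$ if $q$ simulates $p$, and $\simeq$ for simulation equivalence. Other equivalences are as in [10]. By finite branching, $p\sim q$ iff $p$ and $q$ satisfy the same Hennessy-Milner formulae, and $p\lesssim q$ iff $q$ simulates every finite process that $p$ simulates [10, 14].

A *BPA*, or context-free system, is a finite set of rules $X\xrightarrow{b}\alpha$, where $X$ is a variable and $\alpha$ is a word of variables. These induce transitions $X\beta\xrightarrow{b}\alpha\beta$. A *BPP* is defined in the same way, with multisets in place of words. *Pushdown* and *one-counter* processes are configurations of the respective automata, without $\varepsilon$-moves; the counter can be tested for zero.

**Definition 2.1 (Contexts [21]).** A *context* is a process whose labels have the form $x/b$, where $x\in\mathcal A\cup\{\varepsilon\}$ and $b\in\mathcal A$. For a context $C$ and a process $p$, the process $C[p]$ has the transitions

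- $C[p]\xrightarrow{b}C'[p']$ whenever $C\xrightarrow{a/b}C'$ and $p\xrightarrow{a}p'$;
- $C[p]\xrightarrow{b}C'[p]$ whenever $C\xrightarrow{\varepsilon/b}C'$ (an *idle* transition).

Contexts clearly preserve $\sim$ and $\lesssim$.

**Example 2.2.** On processes over a given finite alphabet, the following operations are contexts up to bisimilarity: constants, $a.(-)$, $(-)+r$, relational renaming, CSP-style parallel composition with $r$, and $\pi_n$. So is the operation that runs its argument for $n$ steps and then continues as $r$.

Conversely, every context is definable from parallel composition and relational renaming. Regard the labels of $C$ as fresh actions. Rename each action $a$ of the argument into the labels $a/b$, synchronize with $C$ on everything except idle labels, and rename $x/b$ into $b$.

## 3 Graded Congruences

**Definition 3.1 (Congruences).** A *congruence* is an equivalence $\equiv$ on processes that contains bisimilarity, is contained in trace equivalence, and satisfies $C[p]\equiv C[q]$ for all contexts $C$ whenever $p\equiv q$.

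**Example 3.2.** Contexts are operators in De Simone format. Hence the trace, failures, readiness, failure trace, ready trace, simulation, ready simulation and nested simulation equivalences are congruences, as is bisimilarity [2, 12]. Completed trace equivalence is not, since it is incompatible with restriction.

Recall from [5, 22] that a *graded semantics* consists of a graded monad $((M_n),\eta,(\mu^{nk}))$ and a natural transformation $\alpha\colon G\to M_1$. On a coalgebra $(X,\gamma)$, it induces maps $\beta_n\colon X\to M_n1$ by
$$\beta_0=\eta\cdot{!}\,,\qquad \beta_{n+1}=\mu^{1n}\cdot M_1\beta_n\cdot\alpha\cdot\gamma .$$
States are equivalent if all $\beta_n$ agree on them. A *graded theory* has operations with assigned depths and equations of uniform depth. It yields a graded monad in which $M_nX$ consists of the terms of uniform depth $n$ over $X$, modulo derivable equality.

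**Proposition 3.3.** *A congruence is induced by a graded semantics iff it satisfies the approximation principle: if $\pi_np\equiv\pi_nq$ for all $n$, then $p\equiv q$.*

We call such congruences *graded*.

## 4 A Spectrum of Tree Classes

A *tree* is a term $t=a.(t_1+\dots+t_k)$, where $k\ge0$ and the $t_i$ are trees. A *forest* is a finite sum of trees. Trees double as modal formulae: putting
$$\phi_t=\Diamond_a(\phi_{t_1}\wedge\dots\wedge\phi_{t_k}),$$
we have $p\models\phi_t$ iff $t\lesssim p$. The *nodes* of $t$ are the occurrences of actions in it. Its *shape* is the set of nodes, ordered by ancestry and taken up to isomorphism.

**Definition 4.1 (Tree Classes).** A shape $\sigma'$ is a *minor* of a shape $\sigma$ if it is isomorphic to a subset of $\sigma$ with the induced order. A *tree class* is a set $\mathcal C$ of shapes that is closed under minors and contains all chains. A *$\mathcal C$-tree* is a tree with shape in $\mathcal C$. We put $p\equiv_{\mathcal C}q$ if $p$ and $q$ simulate the same $\mathcal C$-trees.

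**Example 4.2.**

1. The class of chains gives trace equivalence. The class of all shapes gives simulation equivalence.
2. The shapes with at most $k$ leaves describe an observer who may duplicate the current state $k-1$ times in total.
3. The shapes whose inner nodes form a chain describe an observer who follows one trace. On the way, the observer can confirm that actions are enabled, but never that they are disabled.

**Theorem 4.3 (Classification).** *The map $\mathcal C\mapsto{\equiv_{\mathcal C}}$ is an order-reversing bijection from tree classes to graded congruences containing simulation equivalence.*

We describe the inverse map. A tree $t$ is *invariant* under $\equiv$ if $p\equiv q$ and $t\lesssim p$ imply $t\lesssim q$. Let $\mathcal C(\equiv)$ consist of the shapes $\sigma$ such that every tree of shape $\sigma$ is invariant. Call a tree *generic* if its nodes carry pairwise distinct actions. Minors enter because a context can take steps on its own.

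**Lemma 4.4.** *Let $g$ be generic, and let the shape of $t$ be a minor of that of $g$. There is a context $K$ such that for all $p$, we have $K[p]\lesssim g$, and $g\lesssim K[p]$ iff $t\lesssim p$.*

For $t=a.(t_1+\dots+t_k)$, define recursively the forest
$$t^-=\sum_{i=1}^k a.\Big(t_i^-+\sum_{j\ne i}t_j\Big).$$
In particular, $(a.0)^-=0$. Call $t$ *reduced* if all $t_i$ are reduced and $t_i\not\lesssim t_j$ for $i\neq j$. Generic trees are reduced.

**Lemma 4.5.**

1. *For every tree $t$, we have $t^-\lesssim t$.*
2. *If $t$ is reduced, then $t\not\lesssim t^-$.*
3. *If $g$ is generic, $p\lesssim g$ and $g\not\lesssim p$, then $p\lesssim g^-$.*

Thus each shape contributes either formulae to the logic or equations to the theory:

**Proposition 4.6.** *For every congruence $\equiv$, the set $\mathcal C=\mathcal C(\equiv)$ is a tree class, and ${\equiv}\subseteq{\equiv_{\mathcal C}}$. If $\equiv$ contains $\simeq$, then moreover:*

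1. *$t\equiv t^-$ for every tree $t$ that is not a $\mathcal C$-tree;*
2. *for every forest $p$ there is a forest $f$ of $\mathcal C$-trees with $f\lesssim p$ and $f\equiv p$;*
3. *$\equiv$ and $\equiv_{\mathcal C}$ agree on finite processes.*

**Corollary 4.7.**

1. *Each $\equiv_{\mathcal C}$ is the least graded congruence containing $\simeq$ and some finite set of pairs $(g,g^-)$. In particular, only countably many graded congruences contain $\simeq$.*
2. *Let $\equiv$ be any congruence. A formula built from $\top,\bot,\wedge,\vee$ and diamonds is invariant under $\equiv$ iff it is equivalent to a disjunction of conjunctions of formulae $\phi_t$ for $\mathcal C(\equiv)$-trees $t$.*

For trace equivalence, the only minimal excluded shape is a root with two leaves. The corresponding pair is the familiar law $a.(b.0+c.0)=a.c.0+a.b.0$.

The situation changes as soon as refusals can be observed.

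**Proposition 4.8.** *There are continuum many graded congruences between readiness equivalence and trace equivalence.*

## 5 Complexity

In this section, the congruence is fixed, and the input consists of two states of a finite transition system.

**Theorem 5.1.** *A graded congruence that contains ready simulation equivalence is either contained in simulation equivalence or PSPACE-hard.*

This covers traces, failures, readiness, failure traces and ready traces, as well as all the congruences of Proposition 4.8.

**Theorem 5.2 (Dichotomy).** *A graded congruence that contains simulation equivalence either equals it, and is then decidable in polynomial time, or is PSPACE-complete.*

Both bounds rest on the Strahler number, which we call *rank*. No tree has rank $\le 0$. A tree has rank $\le k+1$ if it has a branch from the root to a leaf such that all subtrees hanging off this branch have rank $\le k$.

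**Lemma 5.3.** *A tree class that omits some shape has bounded rank.*

## 6 Decidability

We now turn to arbitrary congruences, graded or not. By Proposition 4.8 we cannot go through them one at a time. Instead, we locate a point at which a given congruence stops respecting alternation.

**Definition 6.1 (Patterns).** A *pattern* is a word over $\{\exists,\forall\}$. The formulae of the empty pattern are $\top$ and $\bot$. The formulae of pattern $\exists w$ are the finite disjunctions $\bigvee_i\Diamond_{x_i}\psi_i$, and those of pattern $\forall w$ are the finite conjunctions $\bigwedge_i\Box_{x_i}\psi_i$. Here the $\psi_i$ have pattern $w$, the $x_i$ lie in $\mathcal A\cup\{\varepsilon\}$, and both $\Diamond_\varepsilon\psi$ and $\Box_\varepsilon\psi$ mean $\psi$.

Fix distinct actions $a,d$. Patterns act on pairs of processes by
$$\exists(p,q)=(a.p+a.q,\ a.q),\qquad \forall(p,q)=(a.p,\ a.p+a.q),$$
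the last letter acting first. Put $(T_w,F_w)=w(0,\,d.0)$. A context can evaluate a formula and erase all other information about its argument:

**Lemma 6.2.** *For every formula $\phi$ of pattern $w$, there is a context $C_\phi$ such that $C_\phi[p]\sim T_w$ if $p\models\phi$, and $C_\phi[p]\sim F_w$ otherwise.*

For $w=\forall^n$, we write $T_n$ and $F_n$. Explicitly,
$$T_0=0,\qquad T_{n+1}=a.T_n,\qquad F_0=d.0,\qquad F_{n+1}=a.T_n+a.F_n .$$

**Proposition 6.3.** *Let $\equiv$ be a congruence other than bisimilarity. There are a pattern $u$ and $n\ge1$ such that the following hold for all processes $p,q$, where $(p^*,q^*)=u(p,q)$.*

1. *If $p\sim C[T_n]$ and $q\sim C[F_n]$ for some context $C$, then $p^*\equiv q^*$.*
2. *If $p$ has a trace that $q$ lacks, then $p^*\not\equiv q^*$.*

The context in item 1 only has to exist. A reduction need not compute it, and it need not belong to the class of systems under consideration. This leads to our main result.

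**Theorem 6.4 (Uniqueness of Bisimilarity).** *For a congruence $\equiv$, the following are equivalent.*

1. *$\equiv$ is bisimilarity.*
2. *$\equiv$ is decidable on BPA.*
3. *$\equiv$ is decidable on BPP.*
4. *$\equiv$ is decidable on one-counter processes.*
5. *$\equiv$ is decidable on pushdown processes.*

*Under the strong exponential time hypothesis, they are also equivalent to:*

6. *For some $\delta>0$, $\equiv$ is decidable in time $O(N^{2-\delta})$ on finite systems of size $N$.*

## 7 Conclusion and Future Work

Compositionality alone accounts for much of the pattern seen in the spectrum. It makes bisimilarity the only decidable equivalence on the standard infinite-state classes. Between traces and simulation, it forces every graded semantics to be given by a minor-closed class of tests. Unless P = PSPACE, simulation equivalence is the only tractable one among these.

Several questions remain open. The classification stops at simulation equivalence, and any extension to the whole spectrum must accommodate Proposition 4.8. Our BPA and BPP instances are unnormed, and we do not know whether Theorem 6.4 holds for normed ones. We also do not know whether the hypothesis on ready simulation in Theorem 5.1 is necessary. Finally, graded semantics is parametric in the branching type, so it is natural to ask whether tree minors also govern the spectrum of probabilistic systems.

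## A Omitted Proofs and Details

### A.1 Proof of Proposition 3.3

*'Only if':* By naturality, $\beta_{n+1}=\mu^{1n}\cdot\alpha\cdot G\beta_n\cdot\gamma$. Induction gives $\beta_n(p)=\beta_n(\pi_np)$, and the approximation principle follows.

*'If':* Take the graded theory with operations $0,+$ of depth $0$ and $a.(-)$ of depth $1$. Its equations are all uniform-depth equations that hold modulo $\equiv$ under every substitution of processes. They include the semilattice laws, and are closed under derivation because $\equiv$ is a congruence. Put $\alpha(S)=\sum_{(a,x)\in S}a.x$.

Then $\beta_n(p)$ is represented by the unfolding $p_n(\star)$ of $p$, with a variable $\star$ at depth $n$. So $\beta_n(p)=\beta_n(q)$ iff $p_n(r)\equiv q_n(r)$ for all processes $r$. This follows from $p\equiv q$ by Example 2.2. Conversely, taking $r=0$, it implies $\pi_np\equiv\pi_nq$. ∎

### A.2 Details for Section 4

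A *run* of a forest $f$ in a process $p$ assigns to each node a transition with the same label. The transition of a root must start in $p$, and that of any other node must start where the transition of its parent ends. Clearly $f\lesssim p$ iff such a run exists. In particular, for a tree $t$, $t\lesssim p+q$ implies $t\lesssim p$ or $t\lesssim q$.

**Proof of Lemma 4.4.** Identify the nodes of $g$ with their labels, and the nodes of $t$ with a subset $U$ of them. Obtain $K$ from $g$ by relabelling each node $v$ as follows: with $b/v$ if $v\in U$ has label $b$ in $t$, and with $\varepsilon/v$ if $v\notin U$. Then $K[p]\lesssim g$.

A run of $g$ in $K[p]$ must use transition $v$ of $K$ at node $v$. It therefore amounts to choosing a suitably labelled transition of the argument for each $v\in U$. This transition starts where that of the nearest proper ancestor in $U$ ends, or in $p$ if there is no such ancestor. Such a choice is precisely a run of $t$ in $p$. ∎

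**Proof of Lemma 4.5.** All three parts are by induction, and the first is immediate.

For the second, suppose $t\lesssim t^-$. Then $t$ is simulated by some summand of $t^-$, say the $i$-th. Hence $t_i\lesssim t_i^-$, or $t_i\lesssim t_j$ for some $j\ne i$. Both are impossible.

For the third, let $g=a.(g_1+\dots+g_k)$ and $p\xrightarrow{b}p'$. Then $b=a$ and $p'\lesssim g_1+\dots+g_k$. The roots of the $g_i$ have distinct labels, so sorting the transitions of $p'$ by label gives $p'\sim p_1+\dots+p_k$ with $p_i\lesssim g_i$. Since $g\not\lesssim p$, we have $g_i\not\lesssim p_i$ for some $i$. By induction, $p_i\lesssim g_i^-$. So the $i$-th summand of $g^-$ matches the transition. ∎

**Proof of Proposition 4.6.** By Lemma 4.4, if a generic tree of shape $\sigma$ is invariant, then so is every tree whose shape is a minor of $\sigma$. Hence $\mathcal C$ is closed under minors, and a generic tree is invariant only if its shape is in $\mathcal C$. Chains are in $\mathcal C$ because $\equiv$ refines trace equivalence. The inclusion ${\equiv}\subseteq{\equiv_{\mathcal C}}$ holds by definition.

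Now assume that $\equiv$ contains $\simeq$.

*Item 1.* Let $g$ be generic, of the same shape as $t$. As $g$ is not invariant, there are $p\equiv q$ with $g\lesssim p$ and $g\not\lesssim q$. Take $K$ from Lemma 4.4, with $g$ in both roles. Then $K[p]\simeq g$, while $K[q]\lesssim g^-$ by Lemma 4.5(3). Thus
$$g\ \simeq\ K[p]+g^-\ \equiv\ K[q]+g^-\ \simeq\ g^- .$$
The renaming that turns $g$ into $t$ also turns $g^-$ into $t^-$.

*Item 2.* It suffices to treat a single tree $t$. Up to $\simeq$, there are only finitely many trees of bounded depth over a given finite alphabet, so we may use induction along $\lesssim$. Deleting summands that are simulated by a sibling, we may assume that $t$ is reduced.

If $t$ is a $\mathcal C$-tree, take $f=t$. Otherwise $t\equiv t^-$, and by Lemma 4.5 every summand of $t^-$ is strictly below $t$. Apply the inductive hypothesis to these summands and add up the results.

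*Item 3.* Let $p\equiv_{\mathcal C}q$ be forests, and take $f$ for $p$ as in item 2. Then $f\lesssim q$, so $p+q\equiv f+q\simeq q$. Symmetrically, $p+q\equiv p$. ∎

**Proof of Theorem 4.3.** *The map is well defined.* The relation $\equiv_{\mathcal C}$ lies between $\simeq$ and trace equivalence. It satisfies the approximation principle because trees have finite depth.

Let $p\equiv_{\mathcal C}q$, and take a run of a $\mathcal C$-tree $t$ in $C[p]$. Delete the nodes at which the context takes an idle transition, and relabel the others with the action of the argument. This gives a forest $f\lesssim p$. The shapes of its trees are minors of the shape of $t$, so $f\lesssim q$. A run of $f$ in $q$, combined with the same transitions of $C$ as before, is a run of $t$ in $C[q]$. Hence $C[p]\equiv_{\mathcal C}C[q]$. The map clearly reverses inclusions.

*Surjectivity.* Let $\equiv$ be graded and contain $\simeq$, and put $\mathcal C=\mathcal C(\equiv)$. If $p\equiv_{\mathcal C}q$, then $\pi_np\equiv_{\mathcal C}\pi_nq$ for all $n$. Proposition 4.6(3) gives $\pi_np\equiv\pi_nq$, and so $p\equiv q$. The converse inclusion is part of Proposition 4.6.

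*Injectivity.* We show $\mathcal C(\equiv_{\mathcal C})=\mathcal C$, the inclusion $\supseteq$ being trivial. Let $g$ be generic of shape $\sigma\notin\mathcal C$, and let $t\lesssim g$ be a $\mathcal C$-tree.

Suppose $g\lesssim t$. The two runs give monotone, label-preserving maps of nodes $g\to t\to g$. Their composite is the identity, since $g$ is generic. So $\sigma$ is a minor of the shape of $t$, a contradiction.

By Lemma 4.5(3), therefore, $t\lesssim g^-$. This proves $g\equiv_{\mathcal C}g^-$. Since $g\not\lesssim g^-$, the tree $g$ is not invariant. ∎

For a congruence $\equiv$, write $\equiv^+$ for the transitive closure of ${\equiv}\cup{\simeq}$. This is again a congruence, and $\mathcal C(\equiv^+)=\mathcal C(\equiv)$.

**Proof of Corollary 4.7.** *Item 1.* By Kruskal's theorem [20], finite rooted trees are well-quasi-ordered by homeomorphic embedding, and hence by the minor relation. So there are finitely many minimal shapes outside $\mathcal C$. Choose generic trees $g_1,\dots,g_r$ of these shapes. We have just seen that $g_i\equiv_{\mathcal C}g_i^-$. If also $g_i\equiv_{\mathcal D}g_i^-$ for all $i$, then $\mathcal D$ omits the shapes of the $g_i$. So $\mathcal D\subseteq\mathcal C$ and ${\equiv_{\mathcal C}}\subseteq{\equiv_{\mathcal D}}$.

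*Item 2.* 'If' is clear. Conversely, distributing disjunctions, we find forests $p_1,\dots,p_r$ such that the given formula $\phi$ holds at $q$ iff $p_i\lesssim q$ for some $i$. Being invariant under $\equiv$ and $\simeq$, the formula is invariant under $\equiv^+$. Take $f_i\equiv^+p_i$ as in Proposition 4.6(2). Then $f_i\models\phi$ and $f_i\lesssim p_i$. So $\phi$ holds at $q$ iff $f_i\lesssim q$ for some $i$. ∎

**Proof of Proposition 4.8.** Write $[n]=\{1,\dots,n\}$. For $n\ge4$, let $\mathcal G_n$ consist of the subsets of $[n]$ of size $0$, $1$ or $n-1$.

For $N\subseteq\{4,5,\dots\}$, put $p\equiv_Nq$ if $p$ and $q$ are trace equivalent and agree on all properties of the form

> some state reached by the word $x$ has a ready set $I$ with $h(I)\notin\mathcal G_m$,

where $m\in N$ and $h\colon\mathcal P_\omega\mathcal A\to\mathcal P[m]$ preserves binary unions.

The ready set of $C[p]$ is a function of that of $p$, and this function preserves binary unions. Moreover, a path of $C[p]$ decomposes into paths of $C$ and $p$. So $\equiv_N$ is a congruence. It is graded and contains readiness equivalence.

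Regard numbers as actions, and put
$$p_n=\sum_{S\in\mathcal G_n}a.\sum_{i\in S}i.0,\qquad q_n=p_n+a.\sum_{i\in[n]}i.0 .$$
We claim that $p_n\equiv_Nq_n$ iff $n\notin N$, which implies the proposition. If $n\in N$, the word $a$ and the map $h(I)=I\cap[n]$ separate them.

Conversely, suppose that $m$ and $h$ separate them. The word must be $a$, with $h(S)\in\mathcal G_m$ for all $S\in\mathcal G_n$, and $h([n])\notin\mathcal G_m$. The sets $H_i=h([n]\setminus\{i\})$ lie in $\mathcal G_m$, and any two of them have union $h([n])$. So they are pairwise incomparable.

If two of them were singletons, all $n\geq 4$ would lie in a two-element set, which is impossible. Hence two have size $m-1$, and $h([n])=[m]$. A singleton among them would now force all the others to equal its complement. So the $H_i$ are $n$ distinct sets of size $m-1$, and $n\le m$.

Next, $h(\{i\})\subseteq\bigcap_{j\ne i}H_j$ has at most $m-3$ elements and lies in $\mathcal G_m$, so it has at most one. These $n$ sets cover $[m]$, so $m\le n$. Thus $n=m\in N$. ∎

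### A.3 Details for Section 5

**Proof of Lemma 5.3.** Let $B_k$ be the complete binary shape with $k$ levels. Every shape is a minor of some $B_k$. So it suffices to show that a tree of rank $\ge k$ has $B_k$ as a minor. This is trivial for $k=1$.

For $k\ge2$, take a minimal subtree of rank $\ge k$. Its immediate subtrees have rank $\le k-1$. At least two have rank exactly $k-1$, as otherwise the subtree itself would have rank $\le k-1$. Apply induction to these two. ∎

**Proof of Theorem 5.1.** Suppose that $\equiv$ is not contained in $\simeq$. Then $\mathcal C=\mathcal C(\equiv)$ omits some shape, so all $\mathcal C$-trees have rank $\le k$ for some fixed $k$.

We reduce from universality of nondeterministic finite automata over $\Sigma=\{0,1\}$, which is PSPACE-complete [23]. We may assume that the automaton $\mathcal N$ has one initial state, and that every state has a transition for every letter. Take further actions $o,c$, and define processes $u_j,v_j$ as follows.

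- Put $u_0=c.0$ and $v_0=0$.
- The state $u_{j+1}$ has a loop for each letter of $\Sigma$, and an $o$-transition to $u_j$.
- The state $v_{j+1}$ is the initial state of a new copy of $\mathcal N$. Every state of this copy has an $o$-transition to $v_j$. Accepting states also have an $o$-transition to $u_j$.

By induction, $v_j\lesssim u_j$.

**Claim.** *If $\mathcal N$ is universal, then $v_j$ simulates every tree $t\lesssim u_j$ of rank $\le j$.*

The claim is vacuous for $j=0$. Assume it for $j$. First, every tree $t\lesssim u_{j+1}$ of rank $\le j$ is simulated by *every* state of the new copy of $\mathcal N$. This follows by induction on $t$. If the root label is in $\Sigma$, take any transition with that label. If it is $o$, move to $v_j$ and use the claim for $j$.

Now let $t\lesssim u_{j+1}$ have rank $\le j+1$, and take a witnessing branch. Let $x$ be the longest prefix in $\Sigma^*$ of its label sequence. Map this part of the branch along an accepting run on $x$. The subtrees hanging off it are simulated by the previous paragraph. If the branch continues, it does so with $o$, and the transition to $u_j$ simulates the remaining subtree. This proves the claim.

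Put $B=\Sigma\cup\{o,c\}$. Let $J$ be the context that has, for each $b\in B$, a loop $b/b$ and a transition $\varepsilon/b$ to the context $0$. Every process $J[p]$ has ready set $B$. So $p\simeq q$ implies that $J[p]$ and $J[q]$ are ready simulation equivalent. Consequently,
$$p\equiv^+q\quad\text{implies}\quad J[p]\equiv J[q].$$

If $\mathcal N$ is universal, then $u_k\equiv_{\mathcal C}v_k$ by the claim. Proposition 4.6(3), applied to $\equiv^+$, gives $\pi_nu_k\equiv^+\pi_nv_k$ for all $n$. Therefore
$$\pi_nJ[u_k]\sim\pi_nJ[\pi_nu_k]\equiv\pi_nJ[\pi_nv_k]\sim\pi_nJ[v_k],$$
and $J[u_k]\equiv J[v_k]$ because $\equiv$ is graded.

If $\mathcal N$ rejects a word $x$, then $(xo)^kc$ is a trace of $u_k$ but not of $v_k$. So $(xo)^kcc$ is a trace of $J[u_k]$ but not of $J[v_k]$.

Both processes have size linear in that of $\mathcal N$. ∎

**Proof of Theorem 5.2.** Simulation is decidable in polynomial time [15]. By Theorems 4.3 and 5.1, it remains to show that $\equiv_{\mathcal C}$ is in PSPACE when $\mathcal C$ omits some shape. Let $k$ bound the rank of $\mathcal C$-trees, and let $s$ bound the size of the finitely many minimal shapes outside $\mathcal C$.

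Given the input system, define the *type* of a forest $f$ to consist of

- the set of states that simulate $f$, and
- the set of forest orders with at most $s$ nodes that embed into $f$.

Types have polynomial size. The types of $a.f$ and $f+f'$ can be computed in polynomial time from those of $f$ and $f'$. The type of a tree shows whether it is a $\mathcal C$-tree that separates the two input states. Only actions of the input system need be considered.

It therefore suffices to show that, for each fixed $j$, the types of trees of rank $\le j$ can be recognized in polynomial space. Such trees are built from $0$ by a sequence of steps, beginning and ending with a prefix. Each step either adds a prefix or adds a summand of rank $\le j-1$. Guess these steps one at a time, storing only the current type. Check the type of each added summand by the procedure for $j-1$. Savitch's theorem completes the induction. ∎

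### A.4 Details for Section 6

**Proof of Lemma 6.2.** For $\top$ and $\bot$, take the constant contexts $0$ and $d.0$.

For $\phi=\bigvee_i\Diamond_{x_i}\psi_i$ of pattern $\exists w$, give $C_\phi$ the transitions $x_i/a$ to $C_{\psi_i}$, and a transition $\varepsilon/a$ to the constant $F_w$. Every successor of $C_\phi[p]$ is bisimilar to $T_w$ or $F_w$. The second always occurs, and the first occurs iff $p\models\phi$.

For $\phi=\bigwedge_i\Box_{x_i}\psi_i$, do the same with the constant $T_w$. Now $T_w$ always occurs, and $F_w$ occurs iff $p\not\models\phi$. ∎

**Proof of Proposition 6.3.** Call a pattern *visible* if all its formulae are invariant under $\equiv$, and *hidden* otherwise. We need four facts.

- Exchanging $\exists$ and $\forall$ preserves visibility, by negation.
- Each $\exists^m$ is visible, since its formulae are disjunctions of statements that some trace exists.
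- Some pattern is hidden. Indeed, $\equiv$ identifies two processes that a Hennessy-Milner formula separates. Every formula in negation normal form can be given a pattern by padding with $\Diamond_\varepsilon$ and $\Box_\varepsilon$.
- If $w$ is hidden, then $T_w\equiv F_w$, by Lemma 6.2.

Choose a hidden pattern with the fewest blocks of equal letters. It has at least two blocks. By symmetry, we may assume that it is $u\forall^n$, where $n\ge1$ and $u$ ends in $\exists$. By minimality, $u\exists^m$ is visible for every $m$.

*Item 1.* The two components of $u(T_n,F_n)$ are equivalent. Apply the context that takes $|u|$ transitions $a/a$ and then continues as $C$. Up to bisimilarity, the result is $u(p,q)$.

*Item 2.* Some formula of a pattern $\exists^m$ is true at $p$ and false at $q$. In general, suppose that $\psi$ is true at the first component of a pair and false at the second. Then $\Diamond_a\psi$ has the same property after applying $\exists$ to the pair, and $\Box_a\psi$ has it after applying $\forall$. So a formula of the visible pattern $u\exists^m$ separates $p^*$ from $q^*$. ∎

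**Proof of Theorem 6.4.** Bisimilarity is decidable on BPP [3] and on pushdown processes [28], which include BPA and one-counter processes. On finite systems it is decidable in quasi-linear time [25]. So item 1 implies all the others, and item 5 implies item 2.

For the rest of the proof, let $\equiv$ differ from bisimilarity, and fix $u,n$ as in Proposition 6.3. We refute items 2, 4, 6 and 3. Applying $u$ adds only a fixed number of states, and does not lead out of any of the classes concerned.

**Deterministic Acceptors.** Let $P,Q$ be complete deterministic automata, possibly infinite, over a finite alphabet that omits $a,d,o$. Let $E$ be the one-state context with loops $a/a$, $d/d$ and $\varepsilon/o$. Obtain a process $\hat P$ by adding $o$-transitions to $P$. From accepting states they lead to $E[F_n]$, and from rejecting states to $E[T_n]$. Define $\hat Q$ in the same way.

**Lemma A.1.** *The components of $u(\hat P,\hat Q)$ are equivalent iff $L(P)\subseteq L(Q)$.*

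*Proof.* If $x\in L(P)\setminus L(Q)$, then $xoa^nd$ is a trace of $\hat P$ but not of $\hat Q$, and Proposition 6.3(2) applies.

If $L(P)\subseteq L(Q)$, let $C$ run the product of $P$ and $Q$ by idle transitions. Give each reachable pair of states a transition $\varepsilon/o$. It leads to the constant $E[F_n]$ if both states accept, to the constant $E[T_n]$ if both reject, and to the context $E$ if only the second accepts. Then $C[T_n]\sim\hat P$ and $C[F_n]\sim\hat Q$, and Proposition 6.3(1) applies. ∎

**BPA.** A *simple grammar* is a BPA with at most one rule for each variable and letter. Its language consists of the words that lead from the start variable to the empty word. Inclusion of such languages is undecidable [8].

Append a new variable $\#$ to the start variable, and add a sink variable $Z$. Add $X\xrightarrow{b}Z$ wherever no rule exists for $X$ and $b$, including for $X\in\{\#,Z\}$. This gives a complete deterministic automaton for the language, in which a state accepts iff it begins with $\#$.

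The $o$-transitions depend only on the first variable. They lead to finite-state processes that never terminate, so the remaining variables are irrelevant. Hence $\hat P$ and $\hat Q$ are BPA processes up to bisimilarity, and item 2 fails.

**One-Counter Processes.** Given a two-counter machine, let $P$ accept the sequences of transitions that form a path to the halting state and respect the first counter. Let $Q$ accept the sequences that violate the second counter. Both are complete deterministic one-counter automata with acceptance by control state. We have $L(P)\subseteq L(Q)$ iff the machine does not halt. So item 4 fails.

**Finite Systems.** We use the known reduction from satisfiability to intersection of automata (cf. [13]). Take a CNF with $v$ variables and $l$ clauses, and split the variables into two halves. Consider words $xys$, where $x$ and $y$ are assignments to the halves and $s\in\{0,1\}^l$.

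Let $P$ check that $x$ satisfies every clause $j$ with $s_j=0$. Let $Q$ accept unless $y$ satisfies every clause $j$ with $s_j=1$. Both automata have $2^{v/2}\,\mathrm{poly}(v,l)$ states, and $L(P)\subseteq L(Q)$ iff the CNF is unsatisfiable. So item 6 would solve CNF satisfiability in time $2^{(1-\delta/2)v}\,\mathrm{poly}(v,l)$, contradicting the hypothesis.

**BPP.** Here we start from simulation instead of language inclusion.

**Lemma A.2.** *From a two-counter machine one can compute BPP processes $P,Q$ with the following property. If the machine does not halt, then $P\lesssim Q$. If it halts, then $P$ has a trace that $Q$ lacks.*

*Proof.* We use two systems over disjoint copies of the variables. Each starts in the variable of the initial instruction.

| | System for $P$ | System for $Q$ |
|---|---|---|
| $\ell$: increment $i$, go to $\ell'$ | $\ell\xrightarrow{s}\ell'X_i$ | the same |
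| $\ell$: if $i$ is zero go to $\ell'$, else decrement and go to $\ell''$ | $\ell\xrightarrow{z_i}\ell'$, $\ \ell\xrightarrow{s}\bar\ell$, $\ \bar\ell\xrightarrow{s}\ell''$ | $\ell\xrightarrow{z_i}\ell'$, $\ \ell\xrightarrow{s}\bar\ell R$, $\ \bar\ell\xrightarrow{s}\ell''$ |
| $\ell$: halt | $\ell\xrightarrow{s}R$ | $\ell\xrightarrow{s}\mathit{end}$ |
| counters | $X_i\xrightarrow{c_i}YR$ | $X_i\xrightarrow{c_i}Y$ |
| auxiliary | $Y\xrightarrow{e}\emptyset$, $\ R\xrightarrow{r}\emptyset$ | the same |

The second system also has a variable $U$ with loops for all actions, and the following *escapes* to $U$:

- $X_i$ escapes on $z_i$;
- $Y$, $\mathit{end}$ and every unbarred $\ell$ escape on $c_1$ and $c_2$;
- $\bar\ell$, for a test of counter $i$, escapes on $e$ and on $c_{3-i}$.

Suppose that the machine halts after $k$ decrements. Encode increments and halting by $s$, successful zero tests by $z_i$, and decrements by $sc_ise$. The encoded computation, followed by $r^{k+1}$, is a trace of $P$. Along it, $Q$ has no escape and no choice, and produces only $k$ copies of $R$. So it is not a trace of $Q$.

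Suppose that the machine does not halt. Let $Q$ answer each move by an escape if possible, after which it simulates everything, and otherwise by the corresponding rule. Until an escape occurs, both sides agree on the instruction and on the numbers of $X_i$ and $Y$. So we need only check that $r$ can be answered.

In a play without escapes, $z_i$ occurs only when no $X_i$ is present. An action $c_i$ occurs only during a visit to some $\bar\ell$ for counter $i$. It occurs at most once per visit, since it creates a $Y$ that cannot be removed during the visit.

Hence the surplus of $R$ on the side of $Q$ equals the number of visits without a $c_i$, minus one if the halting rule has been used. If every visit contains a $c_i$, the play follows the true computation and never reaches the halting rule. So the surplus is never negative. ∎

Let $\Delta$ be the BPP containing $P$ and $Q$, over an alphabet $\Sigma$ that omits $a,d$. Put $m=n-1$. We define a new BPP with the variables of $\Delta$, a variable $S$, and *timers* $\mathsf T_j$ and $\mathsf F_j^\alpha$. Here $0\le j\le m$, and $\alpha$ is empty or a right-hand side of $\Delta$. The rules are
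$$
\begin{aligned}
&X\xrightarrow{b}\mathsf F_m^\alpha &&\text{for each rule } X\xrightarrow{b}\alpha\text{ of }\Delta,\\
&S\xrightarrow{b}S\,\mathsf T_m,\qquad Z\xrightarrow{b}Z\,\mathsf T_0\,\mathsf F_m^\emptyset &&\text{for } b\in\Sigma \text{ and each timer } Z,\\
&\mathsf T_{j+1}\xrightarrow{a}\mathsf T_j,\qquad \mathsf F_{j+1}^\alpha\xrightarrow{a}\mathsf T_j,\qquad \mathsf F_{j+1}^\alpha\xrightarrow{a}\mathsf F_j^\alpha &&\text{for } j<m,\\
&\mathsf F_0^\alpha\xrightarrow{d}\alpha .
\end{aligned}
$$
We show that the components of $u(SP,SQ)$ are equivalent iff the machine does not halt.

*The machine halts.* From a state without timers, reading $ba^md$ amounts to taking one $b$-transition of $\Delta$, and ends in a state without timers. So a trace of $P$ that $Q$ lacks yields a trace of $SP$ that $SQ$ lacks. Proposition 6.3(2) applies.

*The machine does not halt.* Then $P\lesssim Q$ in $\Delta$. We construct a context for Proposition 6.3(1). All states below contain exactly one $S$.

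The *profile* of a state is the multiset of its timers other than $\mathsf T_0$, with superscripts erased. A state is *masked* if it contains some $\mathsf T_j$. Observe the following.

- Successors of masked states are masked.
- The possible $a$- and $d$-moves, and their effects on the profile, depend only on the profile.
- A move labelled $b\in\Sigma$ creates exactly one of $\mathsf F_m$ and $\mathsf T_m$, apart from a possible extra $\mathsf T_0$. In a masked state, both options exist for every $b$.

Hence

$$\text{masked states with the same profile are bisimilar.}\tag{$*$}$$

Let $p^\circ$ arise from $p$ by erasing $S$ and replacing each $\mathsf F_j^\alpha$ by $\alpha$. Let $\mathcal R$ consist of the pairs $(p,q)$ with equal profiles such that either

- (i) $q$ is masked, or
- (ii) neither state is masked, the profile has at most one element, and $p^\circ\lesssim q^\circ$ in $\Delta$.

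Then $(SP,SQ)\in\mathcal R$.

*Every move of $p$ can be matched by $q$ within $\mathcal R$.* In case (i), this follows from the three observations. In case (ii), a move of $S$ or of the timer is matched by the corresponding rule. This either masks both states, or leaves $p^\circ$ and $q^\circ$ unchanged.

It remains to treat a move of a variable of $\Delta$ in case (ii). If the profile is empty, answer according to the simulation in $\Delta$. Otherwise, answer by the rule $Z\xrightarrow{b}Z\,\mathsf T_0\,\mathsf F_m^\emptyset$ for the timer of $q$. This leads to case (i).

*Moves of $q$.* In the same way, the $a$-moves, $d$-moves and $S$-moves of $q$ can be matched by $p$ within $\mathcal R$. Every other move has the form $q\xrightarrow{b}q_1\mathsf F_m^\alpha$, where $q_1$ has the same profile as $q$. Call such moves *extra*.

For an extra move, let $D$ be the context that runs $q_1$ by idle transitions, in parallel with one additional timer. This timer takes its $a$- and $d$-steps from the argument, by transitions $a/a$ and $d/d$. Until its $d$-step, it can create $\mathsf T_0\mathsf F_m^\emptyset$ by idle transitions $\varepsilon/b'$ for $b'\in\Sigma$. At its $d$-step, it is replaced by $\alpha$. By construction and by $(*)$,
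$$D[F_m]\sim q_1\mathsf F_m^\alpha,\qquad D[T_m]\sim q_1\mathsf T_m\sim p\,\mathsf T_m\sim q\,\mathsf T_m .$$
The states $p\,\mathsf T_m$ and $q\,\mathsf T_m$ are $b$-successors of $p$ and $q$, by the rule for $S$.

Now define contexts $C_{p,q}$ for $(p,q)\in\mathcal R$, with two kinds of transitions:

- $C_{p,q}\xrightarrow{\varepsilon/b}C_{p',q'}$ whenever $p\xrightarrow{b}p'$, $q\xrightarrow{b}q'$ and $(p',q')\in\mathcal R$, for any action $b$;
- $C_{p,q}\xrightarrow{a/b}D$ for each extra $b$-move of $q$, with its context $D$.

In $C_{p,q}[T_n]$, transitions of the first kind account for all moves of $p$. Those of the second kind lead to $D[T_m]$, which is bisimilar to a $b$-successor of $p$.

In $C_{p,q}[F_n]$, transitions of the second kind lead to $D[T_m]$ and $D[F_m]$, both bisimilar to $b$-successors of $q$. They account for the extra moves of $q$, and those of the first kind account for the rest.

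So the pairs $(C_{p,q}[T_n],p)$ and $(C_{p,q}[F_n],q)$, together with $\sim$, form a bisimulation. Proposition 6.3(1) applies to $C_{SP,SQ}$. Thus item 3 fails, which completes the proof of Theorem 6.4. ∎
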